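\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dF}{d_{F}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Motion by Curvature of Networks: Uniqueness at the\\
Critical Regularity and Non--uniqueness below It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent G\"o{\ss}wein, Menzel and Pluda proved that a network in $\R^n$ of class
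$W^{2-2/p}_p$, $p>3$, whose curves meet at $120$ degrees has a unique motion by curvature.
We prove existence, uniqueness and smoothness for chord--arc networks with triple junctions
at the critical exponent $p=3$, and in the class $C^1$. The angles are arbitrary, and uniqueness
holds among all smooth solutions that converge uniformly to the initial datum.
For $n\geq3$ the result is sharp. We construct a chord--arc Triod of class $W^{2-2/p}_p$ for
every $p<3$ from which uncountably many smooth embedded solutions start.
Without the chord--arc condition this can happen for any finite $p$.
\end{abstract}

\section{Introduction}

A family of curves moves by curvature if its normal velocity equals its curvature vector.
This is the gradient flow of length. It also makes sense for \emph{networks}, in which several
curves are joined at their ends. At a triple junction the first variation of length imposes a
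boundary condition: the three curves must form angles of $120$ degrees. A network with this
property is called \emph{regular}. A basic question is which initial networks have exactly one
evolution.

Bronsard and Reitich~\cite{BR} proved short time existence and uniqueness for regular planar
networks of class $C^{2+\alpha}$ that satisfy a compatibility condition, and the theory was
developed in~\cite{MNT,MNPS}. G\"o{\ss}wein, Menzel and Pluda~\cite[Theorem~1.1]{GMP} obtained
existence, geometric uniqueness and smoothness for all regular networks in $\R^n$ of class
$W^{2-2/p}_p$ with $p>3$. These are the exponents for which the space embeds into $C^1$.
At $p=3$ its seminorm is invariant under dilations, and the tangent vectors at a junction need
not exist.

We replace the angle condition on the initial datum by a weaker one that needs no tangents.
A network is \emph{chord--arc} if the length of every short arc, including the arcs through a
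junction, is at most a constant times the distance between its ends. For a network of class
$C^1$ this says only that no two curves leave a junction in the same direction.
We prove the following.

\begin{thm}[Existence, uniqueness and smoothness]\label{main}
Let $n\geq2$ and let $\sigma$ be a chord--arc network with triple junctions in $\R^n$, of class
$W^{2-2/p}_p$ with $p\in[3,\infty)$ or of class $C^1$. Then there is a maximal solution
$(\gamma(t))_{t\in(0,T_{\max})}$ to the motion by curvature with initial datum $\sigma$.
It is smooth and regular for positive times, and its curvature is at most $Ct^{-1/2}$ for
small $t$. Every smooth solution that converges uniformly to $\sigma$ as $t\searrow0$, up to
reparametrisation, is a reparametrisation of $\gamma$ on its interval of existence.
\end{thm}

No bound on the length or the curvature of a competing solution is assumed near $t=0$.
Theorem~\ref{main} follows from the scale invariant Theorem~\ref{quant}, which also bounds the
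time of existence from below.

Initial networks that are not regular were treated in the plane by Ilmanen, Neves and
Schulze~\cite{INS} and by Lira, Mazzeo, Pluda and S\'aez~\cite{LMPS}, who also classify their
solutions by expanding solitons. Schulze and White~\cite{SW} proved existence in $\R^n$ for triple
junctions with positive angles. In these works the initial curves have bounded curvature.
Rough data without junctions are studied in~\cite{Wang,KL,Lauer,Her}.

\smallskip

Our second result shows that for $n\geq3$ the exponent in Theorem~\ref{main} cannot be lowered
and the chord--arc condition cannot be dropped.

\begin{thm}[Non--uniqueness]\label{nonunique}
Let $n\geq3$. Each of the following classes contains an embedded Triod, smooth away from its
junction, that is the initial datum of uncountably many smooth embedded solutions on a common
interval $(0,T)$, no two of which agree at any time:
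\begin{itemize}
\item[$i)$] the chord--arc Triods that are of class $W^{2-2/p}_p$ for every $p\in(1,3)$;
\item[$ii)$] for any given $p\in(3,\infty)$, the Triods of class $W^{2-2/p}_p$ whose three curves
are tangent at the junction.
\end{itemize}
In both cases the initial curves are graphs with arbitrarily small Lipschitz constant.
\end{thm}

It is well known that a junction of four or more curves can be resolved in topologically different
ways~\cite{MS,INS,LMPS}. In Theorem~\ref{nonunique} all the solutions are Triods, and the mechanism
is a different one. The junction of three nearly parallel curves runs along them like the slider of
a zipper, at a speed determined by their cross--section. In $\R^3$ there are oscillations of the
cross--section that increase this speed. Ahead of the junction the oscillations are damped by the
flow. A fast junction arrives while they are still present and so remains fast. A slow one arrives
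after they have decayed and remains slow. We arrange for both behaviours to be possible from
$t=0$ on. The construction says nothing about planar networks or about tangent curves of
class $C^2$.

\smallskip

The proof of Theorem~\ref{main} starts with a comparison of pairs of points, in the spirit
of~\cite{AC}, which shows that the length of every solution is continuous at $t=0$. We then prove
that at scale $\sqrt t$ every solution is close to a line, a ray or an expanding Triod. This uses
Huisken's monotonicity formula~\cite{Hui}, White's regularity theorem~\cite{White} and the
monotonicity of the length in the metric $e^{|z|^2/2}|\mathrm{d}z|^2$. The use of this negatively
curved metric for expanders comes from~\cite{Ilm,SS,MS,INS}. Existence follows by approximation
with regular networks whose angles change slowly from scale to scale. Uniqueness follows from a
weighted $L^2$--estimate. Theorem~\ref{nonunique} rests on a rigidity lemma for translating Triods,
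on averaging and on a shooting argument. The general idea that an instability acting at all small
scales produces non--uniqueness is familiar from fluid dynamics~\cite{JS}.

\medskip

Section~\ref{prelim} contains the definitions and the basic estimates. We prove
Theorem~\ref{main} in Section~\ref{wellposed} and Theorem~\ref{nonunique} in
Section~\ref{illposed}.

\section{Solutions to the Motion by Curvature of Rough Networks}\label{prelim}

\subsection{Classes of initial networks}

Let $G$ be a finite connected graph whose vertices have order one (\emph{endpoints}) or three
(\emph{junctions}). Each edge is a copy of $[0,1]$. Loops and multiple edges are allowed.

\begin{defn}[Networks]
A \emph{network} is a continuous map $\sigma:G\to\R^n$ whose restrictions to the edges, its
\emph{curves}, have finite positive length. It is a \emph{Triod} if $G$ has one junction and three
endpoints. It is of class $C^1$ or $W^{2-2/p}_p$ if every curve has an absolutely continuous
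parametrisation in that space with speed bounded away from zero.
\end{defn}

Self--intersections are allowed. Curves are parametrised with constant speed unless we say
otherwise. We write $d_\sigma$ for the length distance induced on $G$ and
\[
\dF(\sigma,\tilde\sigma):=\inf_\phi\,\sup_G|\sigma-\tilde\sigma\circ\phi|\,,
\]
where $\phi$ ranges over the homeomorphisms of $G$ that preserve every oriented edge.
An \emph{arc} is the restriction of $\sigma$ to an injective path in $G$. Its \emph{chord} is the
Euclidean distance between its ends.

\begin{defn}[Admissible networks]
A network is \emph{$(\delta,\theta,r)$--admissible} if its curves are longer than $r$ and every arc
of length $\ell\leq r$ has chord at least $\theta\ell$, and at least $(1-\delta)\ell$ when there is
no junction in its interior.
\end{defn}

Let $c:[0,\ell]\to\R^n$ be an arc of the second kind, parametrised by arclength, and let $\bar c$
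be the mean of $c'$. Then $\int|c'-\bar c|^2=\ell(1-|\bar c|^2)\leq2\delta\ell$, and so
\begin{equation}\label{straight}
|c(s)-c(0)-s\bar c|\leq\sqrt{2\delta}\,\ell\,.
\end{equation}

\begin{lem}\label{classes}
For $\sigma$ as in Theorem~\ref{main} there is $\theta>0$ such that for every $\delta>0$ the network
is $(\delta,\theta,r)$--admissible for some $r>0$.
\end{lem}

\begin{proof}
The chord--arc condition provides $\theta$. Over a parameter interval $I$ the length is at least
$c|I|$, and it exceeds the chord by at most $\int_I|\sigma_x-(\sigma_x)_I|$, where $(\sigma_x)_I$ is
the mean. This integral is $o(|I|)$, uniformly in $I$, if $\sigma_x$ is continuous, which includes
the case $p>3$. For $p=3$ the same follows from
\[
\Big(\frac1{|I|}\int_I|\sigma_x-(\sigma_x)_I|\Big)^3
\leq\int_I\int_I\frac{|\sigma_x(x)-\sigma_x(y)|^3}{|x-y|^2}\dd x\dd y\,.\qedhere
\]
\end{proof}

\subsection{Motion by curvature of networks}

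We write $s$ for arclength, $\tau$ for the unit tangent, $\kk=\tau_s$,
$P=\mathrm{Id}-\tau\otimes\tau$ and $\nabla_s=P\partial_s$. Near a junction $s$ is measured from the
junction, and an index $i\in\{1,2,3\}$ distinguishes the three curves.

\begin{defn}[Solutions]
A \emph{solution} in $(0,T)$ is a continuous map $\gamma:(0,T)\times G\to\R^n$, smooth with
$\gamma_x\neq0$ on every closed edge, such that the endpoints are fixed and
\[
P\gamma_t=\kk\quad\text{on the edges},\qquad \sum_{i}\tau^i=0\quad\text{at the junctions}.
\]
It has \emph{initial datum} $\sigma$ if $\dF(\gamma(t),\sigma)\to0$ as $t\searrow0$.
\end{defn}

The Sobolev solutions of~\cite{GMP} are smooth for positive times when parametrised with constant
speed, so they are included. We use the following part of that paper.

\begin{thm}[{\cite[Theorems~1.1 and~1.2]{GMP}}]\label{GMP}
Every smooth regular network is the initial datum of a solution on a maximal interval
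$(0,T_{\max})$. If $T_{\max}<\infty$, then as $t\nearrow T_{\max}$ the length of some curve is not
bounded away from zero or the $L^2$--norm of the curvature is unbounded. Two solutions that agree up
to reparametrisation at a positive time do so at all later times.
\end{thm}

Let $D_t$ be the time derivative along the normal motion, $\nabla_t=PD_t$ and
$\square=D_t-\partial_s^2$. For a function $F(t,z)$ on $\R\times\R^n$, evaluated along the solution,
the standard formulas are
\[
\square F=F_t-D^2F(\tau,\tau)\,,\qquad D_t\,\mathrm{d}s=-|\kk|^2\dd s\,,\qquad
\nabla_t\kk=\nabla_s^2\kk+|\kk|^2\kk\,.
\]
Let $u$ be the velocity of a junction and $\lambda^i=\langle u,\tau^i\rangle$. Then
\begin{equation}\label{junction}
\kk^i=P^iu\,,\qquad \sum_iP^i\geq\tfrac32\,\mathrm{Id}\,,\qquad
\sum_i(\nabla_s\kk^i+\lambda^i\kk^i)=0\,.
\end{equation}
The last identity is the time derivative of the angle condition. By the first two, $u$ is a smooth
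function of the $\tau^i$ and $\kk^i$, and $|u|\leq C\max_i|\kk^i|$.

Let $\Phi=\Phi_{t_0,z_0}(t,z)=(4\pi(t_0-t))^{-1/2}e^{-|z-z_0|^2/4(t_0-t)}$. For a $C^2$--function
$\psi(t,z)\geq0$ the weighted monotonicity formula~\cite{Hui,Ecker} gives
\begin{equation}\label{monot}
\frac{\mathrm{d}}{\mathrm{d}t}\int\psi\Phi\dd s\leq\int\Phi\,\square\psi\dd s
+\sum_{\text{endpoints}}\big(\psi|\nabla\Phi|+\Phi|\nabla\psi|\big)\,.
\end{equation}
The boundary terms $\Phi\psi_s-\psi\Phi_s$ cancel at the junctions by the angle condition.

\begin{thm}[White~\cite{White}]\label{white}
There are $\eps_W>0$ and constants $C_k$, depending on $n$, with the following property. Let a smooth
family of properly immersed curves without boundary move by curvature in
$(t_0-R^2,t_0]\times B_R(z_0)$. Suppose that $\int\Phi_{t',z'}\dd s\leq1+\eps_W$ for all $(t',z')$ in
this cylinder and at all times in $(t_0-R^2,t')$. Then $|\partial_s^k\tau|\leq C_kR^{-k}$ in
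$B_{R/2}(z_0)$ at time $t_0$.
\end{thm}

The next estimate holds up to the vertices.

\begin{lem}[Small oscillation of the tangent]\label{reg}
There are $\eps_0>0$ and constants $C_k$, depending on $n$, with the following property. Let $\gamma$
be a solution in $(t_0-\ell^2,t_0]$ whose curves have length at least $\ell$. Suppose that $\tau$
oscillates by at most $\eps_0$ on every piece of length $\ell$ of a curve. Then
$|\partial_s^k\tau|\leq C_k\ell^{-k}$ at time $t_0$.
\end{lem}

\begin{proof}
By scaling let $\ell=1$. We first prove the estimate with the hypothesis $|\kk|\leq2$ in place of
the bound on the oscillation. Parametrise the three curves at a junction by $s\in[0,1]$. Then
\[
\tau^i_t-\tau^i_{ss}=|\tau^i_s|^2\tau^i+\Big(\lambda^i+\int_0^s|\tau_s^i|^2\Big)\tau^i_s\,.
\]
At $s=0$ the vector $\mathcal T=(\tau^1,\tau^2,\tau^3)$ lies in the compact manifold
$\mathcal M\subset\R^{3n}$ of triples of unit vectors with sum zero, and $\mathcal T_s=(P^iu)_i$ is
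normal to $\mathcal M$. Since $\gamma_t$ and $\gamma_{ss}$ are bounded, $\mathcal T$ is uniformly
H\"older continuous. Hence in a parabolic neighbourhood of definite size we can express $\mathcal T$
in Fermi coordinates around $\mathcal M$. Each coordinate solves a heat equation with a homogeneous
Dirichlet or Neumann condition. The right hand side is a smooth function of $\mathcal T$,
$\mathcal T_s$, their values at $s=0$ and the integrals above, and it is bounded. The local
$L_q$--estimates~\cite{LSU} make $\mathcal T_s$ H\"older continuous, and repeated Schauder estimates
bound all derivatives. At an endpoint we argue in the same way with the condition $\tau_s=0$. Away
from the vertices we measure $s$ from a point that moves normally.

Now assume the bound on the oscillation. Let $K(t)=\max|\kk(t)|$ and $t_1=t_0-\frac12$, and let
$(t-t_1)K(t)^2$ attain its maximum over $[t_1,t_0]$ at $t_*$. If the maximum is at least $2$, then
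$K_*:=K(t_*)\geq2$ and $K\leq2K_*$ on $[t_*-K_*^{-2},t_*]$. The first part gives
$|\kk_s|\leq CK_*^2$ at time $t_*$. So $\tau$ turns by a definite amount on a piece of length
$c/K_*$, which is impossible for small $\eps_0$. Hence $(t-t_1)K^2\leq2$, and the first part applies
at scale $\frac13$.
\end{proof}

\subsection{Attainment of the initial datum}

\begin{lem}\label{path}
Let $\gamma$ be a solution, $0<t'<t$ and $R^2>2t$. Every point $(t,x)$ is joined to $\{t'\}\times G$
by a path in $[t',t]\times G$ whose image lies in $B_R(\gamma(t,x))$. If $\gamma$ is continuous up to
time zero we may take $t'=0$.
\end{lem}

\begin{proof}
Let $z=\gamma(t,x)$ and let $\eta>0$ be small. The function $q(t'',\cdot)=|\gamma-z|^2+(2+\eta)t''$
satisfies $\square q>0$. Consider its minimum on the component of $\{q<R^2\}$ in $[t',t]\times G$
that contains $(t,x)$, and suppose it is attained after time $t'$. It is not at an endpoint, where
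$q$ increases in time. At a junction the three numbers $q^i_s$ are non--negative and have sum zero,
so they vanish. Thus at a junction, as in the interior of an edge, $q_{ss}\geq0$ and $D_tq\leq0$.
This contradicts $\square q>0$.
\end{proof}

In particular $\gamma(t)$ lies within distance $\sqrt{2t}$ of its initial datum.

\begin{prop}[Continuity of the length]\label{length}
Let $\gamma$ be a solution whose initial datum $\sigma$ is chord--arc. Then the length of each curve
is continuous at $t=0$, and the constant speed parametrisations converge uniformly to $\sigma$.
\end{prop}

\begin{proof}
Let $\mu_t$ be the length measure in $\R^n$, counted with multiplicity, and let $\mathcal V$ be the
set of the images under $\sigma$ of the vertices. Length is lower semicontinuous on every arc, so it
suffices to prove $\limsup_{t\to0}\mu_t(\R^n)\leq\mu_0(\R^n)$.

\emph{Step 1: away from $\mathcal V$.} Fix $\eta\in(0,1)$ and a smooth $\varphi\geq0$ that is
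positive on $\mathcal V$, is supported in a small neighbourhood of $\mathcal V$ and has
$|D^2\varphi|\leq1$. Set $\omega(T)=T+\sup_{t\leq T}\dF(\gamma(t),\sigma)$. Consider one curve, with
$\sigma$ parametrised by arclength on $[0,L]$. For $0<t_0<T$ choose an increasing homeomorphism
$h(t_0,\cdot):[0,1]\to[0,L]$ with $|\gamma(t_0,\cdot)-\sigma(h(t_0,\cdot))|\leq\omega(t_0)$. Solve
$\square h=0$ on $[t_0,T]\times[0,1]$ with boundary values $0$ and $L$. By the maximum principle
$h(t,\cdot)$ is non--decreasing and
\begin{equation}\label{onepoint}
|\gamma-\sigma(0)|\leq h+\omega(T)\,,\qquad|\gamma-\sigma(L)|\leq L-h+\omega(T)\,.
\end{equation}
For $x_1\leq x_2$ write $\gamma_k=\gamma(t,x_k)$ and $h_k=h(t,x_k)$, and let $D$ be a bound for
$|\gamma_2-\gamma_1|$. We claim that
\[
Z:=|\gamma_2-\gamma_1|+\eta|\gamma_2-\gamma_1|^2-(1+D\eta)(h_2-h_1)
-\eta\big(\varphi(\gamma_1)+\varphi(\gamma_2)+T-t\big)\leq0\,.
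\]
This is clear for $x_1=x_2$. For $x_1=0$ or $x_2=1$ it follows from~\eqref{onepoint} if $T$ is small,
because $\varphi>0$ on $\mathcal V$. At $t=t_0$ we have $Z\leq2(1+D)\omega(t_0)-\eta(T-t_0)$, which
is negative if $t_0$ is then chosen small. Where $Z>0$ we have $\gamma_1\neq\gamma_2$ and
\[
(D_t-\partial_{s_1}^2-\partial_{s_2}^2)Z\leq-4\eta+2\eta+\eta<0\,.
\]
The claim follows from the maximum principle. At $t=T$ it gives $(1+D\eta)h_s\geq1$ outside the
support of $\varphi$, so that part of the curve has length at most $(1+D\eta)L$. Together with lower
semicontinuity this shows that $\mu_t\to\mu_0$ weakly in $\R^n\setminus\mathcal V$.

\emph{Step 2: near $\mathcal V$.} Suppose $0\in\mathcal V$. Let $\chi_0$ be a cut--off function equal
to $1$ on some $B_{2R}(0)$ and to $0$ near the other points of $\mathcal V$. Let $f$ be smooth and
convex, zero near $0$ and of slope $1$ on $[R^2,\infty)$. Apply~\eqref{monot} on $(0,t_1]$, with
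$t_1$ small, to
\[
\psi=\chi_0(z)f(|z|^2+2t)\,,\qquad\Phi=\Phi_{2t_1,z_0}\,,\qquad|z_0|\leq R\,.
\]
Outside the support of $\nabla\chi_0$ we have $\square\psi\leq0$. On that support $\Phi\,\square\psi$
is bounded, and so is the length by Step~1. At an endpoint located at $0$ we have $\nabla\psi=0$ and
$\psi|\nabla\Phi|\leq C$. So the right hand side of~\eqref{monot} is bounded. For small $t$ the
function $\psi$ vanishes near $\mathcal V$, so Step~1 identifies the limit of the integral as
$t\to0$. Letting $f$ increase to the identity we obtain
\[
\int_{B_{2R}(0)}(|z|^2+2t_1)\Phi\dd\mu_{t_1}\leq\int|z|^2\Phi\dd\mu_0+Ct_1\leq C(|z_0|^2+t_1)\,.
\]
The last step uses that $\sigma$ is a finite union of bi--Lipschitz arcs. Hence
$\mu_t(B_{\sqrt t}(z_0))\leq C\sqrt t$. For $\sqrt t\leq\rho\leq R/2$, the part in $B_\rho(0)$ of the
$\sqrt{2t}$--neighbourhood of $\sigma$ is covered by $C\rho/\sqrt t$ such balls. So
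$\limsup_{t\to0}\mu_t(B_\rho(0))\leq C\rho$, and $\rho$ is arbitrary.
\end{proof}

Solutions with chord--arc initial datum are from now on continuous on $[0,T)\times G$. The next
lemma allows us to localise them in spite of self--intersections.

\begin{lem}[Localisation]\label{local}
Let $\gamma$ be a solution in $(0,T]$ with $(\delta,\theta,r)$--admissible initial datum $\sigma$.
Let $\rho=\theta r/10$ and $2T<\rho^2$. If $(0,y)$ and $(0,y')$ are joined by a path in
$[0,T]\times G$ whose image has diameter $D\leq5\rho$, then $d_\sigma(y,y')\leq D/\theta$.
\end{lem}

\begin{proof}
If $d_\sigma(y,y')\leq r$ then $\theta\,d_\sigma(y,y')\leq|\sigma(y)-\sigma(y')|$. By continuity this
proves the lemma for paths in $\{0\}\times G$. Suppose it holds for paths in $[0,T']\times G$, and let
$T''>T'$ be such that $|\gamma(t)-\gamma(T')|\leq\rho$ for $t\in[T',T'']$. Given a path in
$[0,T'']\times G$, replace its time coordinate $t$ by $\min\{t,T'\}$ and divide it into pieces whose
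images have diameter at most $\rho$. By Lemma~\ref{path} with $R=\rho$, join the division points to
points $(0,y_k)$, starting with $y$ and ending with $y'$. Then
$|\sigma(y_k)-\sigma(y)|\leq7\rho$, and $d_\sigma(y_k,y_{k+1})\leq3\rho/\theta$ by assumption. If
$d_\sigma(y,y_k)\leq7\rho/\theta$, then $d_\sigma(y,y_{k+1})\leq r$ and hence
$d_\sigma(y,y_{k+1})\leq7\rho/\theta$. By induction $d_\sigma(y,y')\leq r$, which gives the assertion
for $T''$. By uniform continuity we reach $T$ in finitely many steps.
\end{proof}

\section{Existence and Uniqueness of the Motion by Curvature}\label{wellposed}

By Lemma~\ref{classes}, Theorem~\ref{main} is a consequence of the following statement.

\begin{thm}\label{quant}
For $n\geq2$ and $\theta\in(0,1)$ there are positive constants $\delta$, $c$, $C_k$ such that every
$(\delta,\theta,r)$--admissible network $\sigma$ in $\R^n$ is the initial datum of a maximal solution
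$\gamma$, unique up to reparametrisation. Moreover $T_{\max}>cr^2$, and for $0<t\leq cr^2$
\[
\dF(\gamma(t),\sigma)\leq C_0\sqrt t\,,\qquad|\partial_s^k\tau|\leq C_kt^{-k/2}\,.
\]
\end{thm}

In this section $c$ and $C$ depend only on $n$ and $\theta$.

\subsection{Blow--up at the initial time}

The metric $g=e^{|z|^2/2}|\mathrm{d}z|^2$ on $\R^n$ is complete and has negative sectional curvature.
Its geodesics are the curves with $\kk=Pz/2$, among them the rays from the origin. Given distinct
unit vectors $e_1,e_2,e_3$, an \emph{expander} $\Sigma$ consists of three geodesic rays that leave a
point at $120$ degrees, the $i$--th staying at bounded $g$--distance from $\R_+e_i$. It is embedded,
and $\sqrt t\,\Sigma$ moves by curvature. For the plane the next lemma is contained in~\cite{SS}.

\begin{lem}\label{expander}
There is at most one expander with given directions $e_1,e_2,e_3$.
\end{lem}

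\begin{proof}
A geodesic ray is determined by its origin and its asymptotic class. So suppose that two expanders
have junctions $O\neq O'$. Let $\alpha_i,\alpha_i'$ be the angles between their $i$--th rays and the
geodesic segment $OO'$. In negative curvature $\alpha_i+\alpha_i'\leq\pi$, with equality only if one
ray contains the other~\cite[II.9.3]{BH}. Hence $\sum_i(\cos\alpha_i+\cos\alpha_i')>0$. But this sum
vanishes by the angle condition.
\end{proof}

A \emph{blow--up sequence} consists of solutions $\gamma^j$ in $(0,1]$ with
$(\delta_j,\theta,r_j)$--admissible initial data $\sigma^j:G_j\to\R^n$, where $\delta_j\to0$ and
$r_j\to\infty$, and of points $y_j$ with $\sigma^j(y_j)=0$. We require that the $y_j$ are all
junctions, or all endpoints, or that their $d_{\sigma^j}$--distance from the vertices tends to
infinity. By~\eqref{straight} we may pass to a subsequence for which the arcs issuing from $y_j$
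converge locally uniformly to three distinct rays $\R_+e_i$, to one ray or to two opposite rays.
We call their union $\mathcal C$.

Let $\mathcal U_j$ be the component of $\{|\gamma^j|<R_j\}$ in $[0,1]\times G_j$ that contains
$(0,y_j)$, and let $\Gamma^j_t$ be the part of $\gamma^j(t)$ in $\mathcal U_j$. We let $R_j\to\infty$
so slowly that, by Lemma~\ref{local}, $\Gamma^j_0$ lies in arcs issuing from $y_j$ that are shorter
than $r_j/2$ and contain no other vertex.

Blow--up sequences capture every point. Indeed, any $(1,x_j)$ is joined to some $(0,y_j)$ by a path
with bounded image, by Lemma~\ref{path}. If along a subsequence $y_j$ stays at bounded distance from
a vertex, we replace it by that vertex. After a translation, $(1,x_j)\in\mathcal U_j$ and
$\gamma^j(1,x_j)$ is bounded.

\begin{prop}\label{blowup}
\begin{itemize}
\item[$i)$] There are $\delta_0,c,C_k>0$ with the following property. In every solution with
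$(\delta_0,\theta,r)$--admissible initial datum, at every time $t\leq cr^2$ at which it is defined,
the curves have length at least $\sqrt t$ and $|\partial_s^k\tau|\leq C_kt^{-k/2}$.
\item[$ii)$] For a blow--up sequence, $\Gamma_1^j$ converges smoothly on compact sets, with
multiplicity one and preserving labels and orientations. If the $y_j$ are not junctions, the limit is
$\mathcal C$. Otherwise it is the expander with directions $e_i$. Its junction lies in $B_C(0)$, and
on it $|\kk|\leq Ce^{-|z|^2/5}$.
\end{itemize}
\end{prop}

\begin{proof}
In Steps 1 to 4 we consider a blow--up sequence and pass freely to subsequences.

\emph{Step 1: density bounds.} If $y_j$ is an endpoint we add $-\Gamma^j_t$ to $\Gamma^j_t$. Since
$\kk=0$ at a fixed endpoint, this gives a smooth flow without boundary. By~\eqref{straight} its
initial arc satisfies the chord condition with $C\sqrt{\delta_j}$ in place of $\delta_j$. So this
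case reduces to that of a line.

Apply~\eqref{monot} to $\Gamma^j_t$ with $\psi=(1-2R_j^{-2}(|z|^2+2t))_+^3$. This function has
$\square\psi\leq0$ and tends to $1$ locally uniformly. By Proposition~\ref{length} we may start at
$t=0$. An initial arc without interior junction meets any ball of radius $\rho$ in length at most
$(2+o(1))\rho$. In the junction case at most one of the three arcs meets $B_{\theta|z_0|/3}(z_0)$.
Hence for fixed $R$, uniformly in $z_0$ and $t<t_0\leq2$,
\begin{equation}\label{density}
\int_{\Gamma^j_t\cap B_R}\Phi_{t_0,z_0}\dd s\leq1+Ce^{-c|z_0|^2/t_0}+o(1)\,.
\end{equation}
The exponential term occurs only in the junction case.

It follows that $\Gamma^j_t\cap B_R$ has length at most $C\sqrt t$ in balls of radius $\sqrt t$.
Moreover there is $R_0=R_0(n,\theta)$ such that for large $j$ the region
$\{R_0\sqrt t\leq|z|\leq R\}$ contains no junction, since a junction has Gaussian density $3/2$.
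In this region $|\partial_s^k\tau|\leq C_kt^{-k/2}$ by Theorem~\ref{white}. Junctions move
continuously, so $y_j$ is the only possible junction of $\Gamma^j_t\cap B_R$, and it stays in
$B_{R_0\sqrt t}$. The flows converge smoothly in $\{|z|>R_0\sqrt t\}$, and everywhere in the case of
a line, to an embedded flow $\Gamma_t$ of multiplicity one. By Lemma~\ref{path}, $\Gamma_t$ lies
within distance $\sqrt{2t}$ of $\mathcal C$.

\emph{Step 2: the ends.} The distance $F$ from a line is convex, so $\square F\leq0$ where $F>0$.
If $\mathcal C$ is a line, comparison with $\eta(1+|z|^2+2t)$ for $\eta\to0$ shows that
$\Gamma_t\subset\mathcal C$. In the junction case let $\xi=\langle z,e_i\rangle$ and
\[
H(\xi)=\int_\xi^\infty(\xi'-\xi)e^{-\xi'^2/4}\dd\xi'\leq4\xi^{-2}e^{-\xi^2/4}\qquad(\xi>0)\,.
\]
The function $\sqrt t\,H(\xi/\sqrt t)$ is convex in $\xi$ and solves the one--dimensional heat
equation, so it is a supersolution for $\square$. The same comparison, on the part of $\Gamma_t$ near
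$\R_+e_i$ where $\xi/\sqrt t$ is large, gives $\dist(z,\R e_i)\leq C\sqrt t\,H(\xi/\sqrt t)$. We
interpolate with the bounds of Step~1. For some $R_1=R_1(n,\theta)\geq R_0+1$, the set
$\Gamma_t/\sqrt t$ consists outside $B_{R_1-1}$ of graphs over the rays, with
\begin{equation}\label{decay}
|f(\xi)|\leq C\xi^{-2}e^{-\xi^2/4}\,,\qquad|f'(\xi)|+|f''(\xi)|\leq Ce^{-\xi^2/5}\,.
\end{equation}
By~\eqref{density} there is at most one graph over each ray.

Take the disc of radius $2$ orthogonal to a ray of $\mathcal C$, centred on it at distance $2R_1$ from
the origin. For large $j$ and $0\leq t\leq1$ it contains no vertex of $\Gamma^j_t$, and its boundary
does not meet $\Gamma^j_t$. So its algebraic intersection number with the part of each oriented curve
in $\mathcal U_j$ is independent of $t$. Hence neither the line nor any of the graphs is missing, and
each belongs to the correct curve with the correct orientation. This proves $ii)$ when the $y_j$ are
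not junctions.

In the junction case it follows that the three arcs issuing from $y_j$ all leave $B_{R_1\sqrt t}$.
They use up the three graphs, so there is no other component. Thus, for fixed $N$ and $R\geq R_1$ and
for large $j$, the part of $\Gamma^j_t/\sqrt t$ in $\overline{B}_R$ is a Triod for all
$t\in[e^{-N},1]$. We call its ends $q_i\in\partial B_R$.

\emph{Step 3: the dissipation vanishes.} In the time variable $\varsigma=\log t$ the networks
$\Gamma^j_t/\sqrt t$ have normal velocity $V=\kk-Pz/2$. Integrating over their part in $B_R$, set
\[
E_R(\varsigma)=\int e^{|z|^2/4}\dd s-3\int_0^Re^{\xi^2/4}\dd\xi\,,\qquad
\mathcal D_R(\varsigma)=\int|V|^2e^{|z|^2/4}\dd s\,,
\]
and let
\[
m_R=\min_z\sum_id_g(z,Re_i)-3\int_0^Re^{\xi^2/4}\dd\xi\,.
\]
We claim that for fixed $N$ and $R'\geq R\geq R_1$, for large $j$ and all $\varsigma\in[-N,0]$,
\begin{equation}\label{energy}
|E_R|\leq C\,,\quad|E_{R'}-E_R|\leq CR^{-2}\,,\quad E_R\geq m_R-CR^{-2}\,,\quad
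\frac{\mathrm{d}E_R}{\mathrm{d}\varsigma}\leq-\mathcal D_R+CR^{-2}\,.
\end{equation}
Indeed, $E_{R'}-E_R$ is the integral of $(1-\partial_s|z|)e^{|z|^2/4}$ over the graphs. The integrand
is at most $Ce^{|z|^2/4-2|z|^2/5}$ in the limit, by~\eqref{decay}. This gives the second inequality,
and the first follows with the length bound of Step~1. The third holds because
$d_g(q_i,Re_i)\leq CR^{-2}$ by~\eqref{decay}. In the first variation of $E_R$ the terms at the
junction cancel. The tangential velocity of $q_i$ has size $|\langle V,q_i\rangle|/\langle\tau,q_i\rangle
\leq CRe^{-2R^2/5}$, and it is multiplied by $e^{R^2/4}$. This proves the fourth.

Next, there is $\eta(R)>0$, independent of $N$ and $j$, such that
\begin{equation}\label{goodtime}
\mathcal D_R(\varsigma)\leq\eta(R)\quad\Longrightarrow\quad E_R(\varsigma)\leq m_R+CR^{-2}\,.
\end{equation}
To see this, take a sequence of our Triods with $\mathcal D_R\to0$. It is bounded in $W^2_2$, so a
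subsequence converges in $C^1$ to three geodesics that meet at $120$ degrees. Their junction is a
critical point of the convex function $\sum_id_g(\cdot,q_i)$, hence a minimum point.

Fix $R$. Given $N$, choose $R'$ with $NR'^{-2}\leq R^{-2}$. Integrating the last inequality
of~\eqref{energy} at radius $R'$ we get, for $\varsigma\in[-N,0]$,
\[
\int_\varsigma^0\mathcal D_R\leq E_R(\varsigma)-E_R(0)+CR^{-2}\leq C\,.
\]
If $N$ is large, there is therefore $\varsigma\in[-N,-1]$ with $\mathcal D_R(\varsigma)\leq\eta(R)$.
For this $\varsigma$, \eqref{energy} and~\eqref{goodtime} bound the middle expression by $CR^{-2}$.
Since $\mathcal D_R$ increases with $R$, we conclude that
\begin{equation}\label{nodiss}
\lim_{j\to\infty}\int_{-1}^0\mathcal D_R\dd\varsigma=0\qquad\text{for every }R\,.
\end{equation}

\emph{Step 4: the curvature near the junction.} Let $I_j(t)=\int_{\Gamma^j_t}\varphi|\kk|^2\dd s$ for
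$t\in[\frac12,1]$, where $\varphi$ is a cut--off function equal to $1$ on $B_{R_1}$. Terms with
derivatives of $\varphi$ are bounded by Step~1. By~\eqref{junction} we have
$\sum_i\langle\kk^i,\nabla_s\kk^i\rangle=-\sum_i\lambda^i|\kk^i|^2$ at the junction. Hence, as
in~\cite{MNT},
\[
I_j'\leq-2\int\varphi|\nabla_s\kk|^2\dd s+\int\varphi|\kk|^4\dd s+C\max_{B_{R_1}}|\kk|^3+C
\leq C(1+I_j)^3\,.
\]
Here we used $\|\kk\|_\infty^2\leq C\|\kk\|_2(\|\kk\|_2+\|\nabla_s\kk\|_2)$ on the three curves in
$B_{R_1}$, and Young's inequality. By~\eqref{nodiss} there are times $t_j\to1$ with $I_j(t_j)\leq C$.
So $I_j(1)$ is bounded.

\emph{Step 5: conclusion.} There are $\delta_0,c,C$ such that for $t\leq cr^2$ all curves have length
at least $\sqrt t$ and $\int|\kk|^2\dd s\leq Ct^{-1/2}$ on every piece of length $\sqrt t$. Otherwise
we could rescale a sequence of counterexamples to a blow--up sequence that captures the offending
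points, and contradict Steps~2 and~4. Hence $\tau$ oscillates by at most $\eps_0$ on pieces of length
$c\sqrt t$, and Lemma~\ref{reg} gives $i)$.

By $i)$, in the junction case $\Gamma^j_t$ converges smoothly for $t\in[\frac12,1]$, also near the
junction. By~\eqref{nodiss} and~\eqref{decay} the limit at $t=1$ is an expander with the stated
bounds. By Lemma~\ref{expander} it does not depend on the subsequence.
\end{proof}

Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\frac13,\infty)$. In the situation
of~$i)$ we can solve an ordinary differential equation to reparametrise $\gamma$ so that
$\gamma_t=\kk+\lambda\tau$, where $\lambda=\lambda^i\chi(s/\sqrt t)$ near the junctions and
$\lambda=0$ elsewhere. We call this the \emph{slow parametrisation}. It has
$|\gamma_t|\leq Ct^{-1/2}$, so
\begin{equation}\label{frechet}
\dF(\gamma(t),\sigma)\leq C\sqrt t\,.
\end{equation}
Follow the slow parametrisation from time $t$ down to a very small time, and the constant speed
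parametrisation from there on. This gives a homeomorphism $x\mapsto y(x)$ of $G$ such that $(t,x)$ is
joined to $(0,y(x))$ by a path whose image has diameter at most $C\sqrt t$.

\begin{cor}\label{layer}
Let $\gamma^j$ be solutions starting from smooth regular Triods $\sigma^j$ with uniformly bounded
curvature and with lengths bounded away from zero. Let $t_j\to0$. Then the position and the unit
tangent of $\gamma^j(t_j)$ at $x$ differ from those of $\sigma^j$ at $y(x)$ by $o(1)$, uniformly
in $x$. In particular corresponding arcs of bounded length differ in length by $o(1)$.
\end{cor}

\begin{proof}
Rescale by $t_j^{-1/2}$ and apply Proposition~\ref{blowup}. Three rays at $120$ degrees are their own
expander. For the last assertion divide the arcs into short pieces and compare the chords.
\end{proof}

\subsection{Existence of solutions}

\begin{lem}\label{approx}
There is $\theta'=\theta'(n,\theta)>0$ such that, for small $\delta$, every
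$(\delta,\theta,r)$--admissible network is the $\dF$--limit of smooth regular
$(C\sqrt\delta,\theta',r/2)$--admissible networks with the same endpoints and uniformly bounded
length.
\end{lem}

\begin{proof}
Divide the curves into arcs with lengths in $[h,2h]$, where $h\ll r$, and replace each arc by a
segment. By~\eqref{straight} points move by at most $C\sqrt\delta\,h$, and the directions of
consecutive segments of a curve differ by at most $C\sqrt\delta$. The first fact controls the chords
of arcs longer than $h/2$. The second controls those of shorter arcs without interior junction.
A shorter arc through a junction is a dilation of one of length $h/2$. So the polygonal network is
$(C\sqrt\delta,\theta/2,3r/4)$--admissible. Rounding the corners inside the curves on a scale much
smaller than $h$ affects only the constants.

Near a junction $O$ the network now consists of segments $\rho\mapsto O+\rho e_i$, $\rho\leq h/2$,
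with $|e_i-e_k|\geq\theta$ for $i\neq k$. Any triple of distinct unit vectors can be deformed, through
such triples, into one with sum zero. By compactness the mutual distances can be kept above some
$\theta_1(n,\theta)>0$. Let $e_i(\cdot)$ be such a deformation, smooth on $\R$ and locally constant
outside $[0,1]$. Replace the segments by
\[
\rho\mapsto O+\rho\,e_i\big(\eta\log(h'/\rho)\big)\,,
\]
with $\eta$ and $h'/h$ very small. The new network is smooth and regular. These curves have speed
$1+O(\eta)$, and their chords are at least the differences of the radii. Two points on different
curves with radii $\rho'\leq\rho$ have distance at least $\rho/2$ if $\rho'\leq\rho/2$, and at least
$\theta_1\rho/4$ otherwise. Finally, arcs that meet $\{\rho\leq h'\}$ and leave $\{\rho\leq h/2\}$
have changed by an arbitrarily small fraction of their length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}: existence]
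Choose $\delta$ so small that Proposition~\ref{blowup}~$i)$, with $\theta'$ in place of $\theta$,
applies to the networks of Lemma~\ref{approx}. By Theorem~\ref{GMP} their solutions exist beyond the
time $cr^2$. Their lengths decrease, and their constant speed parametrisations have uniformly bounded
derivatives on compact subintervals of $(0,cr^2]$. A subsequence converges to a solution that
satisfies the same estimates and~\eqref{frechet}. Theorem~\ref{GMP} continues it to a maximal one.
\end{proof}

\subsection{Uniqueness of solutions}

Let $\gamma$ and $\tilde\gamma$ be solutions with the same $(\delta,\theta,r)$--admissible initial
datum, and give $\gamma$ its slow parametrisation. From now on $s,\tau,\kk,\lambda$ refer to
$\gamma$. At a junction let $w(t)$ be its position in $\tilde\gamma$ minus its position in $\gamma$.
Set $a=\langle w,\tau^i(t,0)\rangle\chi(s/\sqrt t)$ on the $i$--th curve near the junction, and $a=0$
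elsewhere.

\begin{lem}\label{graph}
Let $\eps>0$. If $\delta$ and $t/r^2$ are small, depending on $n,\theta,\eps$, then $\tilde\gamma$ has
a smooth parametrisation $\tilde\gamma=\gamma+W$ with $W=V+a\tau$, $V\perp\tau$ and
\[
t^{-1/2}|W|+|W_s|+t^{1/2}|W_t|\leq\eps\,.
\]
Moreover $W=w$ at the junctions and $W=0$ at the endpoints.
\end{lem}

\begin{proof}
Rescale to $t=1$. Match $x$ on $\gamma$ with the point $\tilde x$ on $\tilde\gamma$ that has the same
image $y$ under the homeomorphisms defined after~\eqref{frechet}. Apply Proposition~\ref{blowup}~$ii)$
to both solutions with the same base point. It shows that arbitrarily large neighbourhoods of $x$ and
$\tilde x$ are arbitrarily close in $C^3$ to the \emph{same} line, ray or expander. These models form
a compact family of embedded networks. So at bounded distance from $\tilde x$ on the same curve there
is exactly one point $x'$ for which $W=\tilde\gamma(x')-\gamma(x)$ is small and
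$\langle W,\tau\rangle=a$. If $x$ is a vertex then $x'=x$.

By the implicit function theorem $x\mapsto x'$ is a local diffeomorphism, hence a diffeomorphism of
each edge, and $W$ is small in $C^2$. It is the only continuous solution of the implicit equation that
fixes the vertices, so it depends smoothly on time.

The part of $W_t$ normal to $\tilde\gamma$ is $\tilde\kk-\kk-(\tilde P-P)\gamma_t$, which is small.
By~\eqref{junction} $w'$ is small, and so is $\langle W_t,\tau\rangle=a_t-\langle W,\tau_t\rangle$.
\end{proof}

\begin{lem}[A weight]\label{weight}
Let $\eta>0$ be small. If $\delta$ and $t/r^2$ are small, depending on $n,\theta,\eta$, there is a
function $\rho\in[\eta,2]$, continuous on $G$ and smooth on the edges, such that
$|\rho_s|\leq Ct^{-1/2}$ and
\[
\square\rho-|\kk|^2\rho\geq-\frac{\rho}{8t}\quad\text{on the edges},\qquad
|\rho^i_s+\lambda^i\rho|\leq\frac{C\eta}{\sqrt t}\quad\text{at the junctions}.
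\]
Moreover $\rho\geq c$ within distance $\sqrt t$ of the junctions. The constants $c$ and $C$ do not
depend on $\eta$.
\end{lem}

\begin{proof}
For a junction with initial position $O$ let $q=|\gamma-O|^2/4t$. On the component of $\{q<N+2\}$
that contains the junction set $\rho=\eta+\chi_N(q)e^{-q}$, where $\chi_N$ cuts off between $N$ and
$N+1$. Elsewhere set $\rho=\eta$. By Proposition~\ref{blowup}~$ii)$ these components are disjoint, and
it suffices to verify the inequalities, with some room to spare, on the models at $t=1$.

On lines and rays there is nothing to prove. On an expander $\kk=Pz/2$, and the junction has velocity
$z/2$. Hence
\[
(\square-|\kk|^2)e^{-q}=\tfrac12e^{-q}\,,\qquad
(\partial_s+\lambda^i)e^{-q}=0\ \text{ at the junction}.
\]
Thus $\rho^i_s+\lambda^i\rho=\eta\lambda^i$. Since $|\kk|^2\leq Ce^{-q}$, for small $\eta$ we have
$\square\rho-|\kk|^2\rho=\frac12e^{-q}-\eta|\kk|^2\geq0$ where $q\leq N$. Where $q\geq N$ this
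expression is at least $-CNe^{-N}$, which exceeds $-\eta/16$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}: uniqueness]
Write $W_s=B+b\tau$ with $B=\nabla_sV+a\kk$ and $b=a_s-\langle V,\kk\rangle$. The motion of
$\tilde\gamma$ reads $|\tilde\gamma_s|\tilde P\tilde\gamma_t=\tilde\tau_s$. Taylor expansion gives
\[
\tilde\tau=\tau+B+N_1\,,\qquad
|\tilde\gamma_s|\tilde P\tilde\gamma_t=\kk+PW_t+b\kk-\lambda B-\langle B,\kk\rangle\tau+N_0\,,
\]
where $|N_1|+t^{1/2}|N_0|\leq C\eps|W_s|$ by Lemma~\ref{graph}. Insert
$PW_t=\nabla_tV+\lambda\nabla_sV+a(\nabla_s\kk+\lambda\kk)$. The terms with $a$ cancel, as do the
linear tangential terms, and we obtain
\begin{equation}\label{difference}
\nabla_tV=\nabla_s^2V+\langle V,\kk\rangle\kk+\partial_sN_1-N_0\,.
\end{equation}
In particular $\partial_sN_1-N_0$ is normal, so its scalar products with $V$ and with $W$ agree.

At a junction $V^i=P^iw$ and $\kk^i=P^iu$, so
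$\sum_ia^i\kk^i=-\sum_ia^i\lambda^i\tau^i=\sum_i\lambda^iV^i$. Subtracting the two angle conditions
therefore gives
\begin{equation}\label{flux}
\sum_i(\nabla_sV^i+\lambda^iV^i+N_1^i)=0\,.
\end{equation}

Let $U=V/\rho$ and $J(t)=\int\rho|U|^2\dd s$. From~\eqref{difference} and integration by parts,
\begin{align*}
J'={}&-2\int\rho|\nabla_sU|^2-\int|U|^2\big(\square\rho-|\kk|^2\rho\big)
-2\int\rho\big(|U|^2|\kk|^2-\langle U,\kk\rangle^2\big)\\
&-2\int\big(\langle N_1,(W/\rho)_s\rangle+\langle N_0,W/\rho\rangle\big)\\
&+\sum_{\text{junctions}}\sum_i\Big(|U^i|^2(\rho^i_s+\lambda^i\rho)
-\frac2\rho\big\langle w,\nabla_sV^i+\lambda^iV^i+N^i_1\big\rangle\Big)\,.
\end{align*}
The third integral is non--negative, and the terms with $w$ sum to zero by~\eqref{flux}. Put
$Q=\int\rho|\nabla_sU|^2+J/t$. The trace inequality and $\rho\geq c$ near the junctions give
$t^{-1/2}\sum|U^i|^2\leq CQ$. So the remaining junction terms are at most $C\eta Q$. We fix $\eta$
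so that this is at most $Q/8$.

By~\eqref{junction} $|w|^2\leq\sum_i|V^i|^2$. Hence $\int(|W_s|^2+|W|^2/t)\leq C(\eta)Q$, and the
second line is at most $C(\eta)\eps Q$. We fix $\eps$ so that this is at most $Q/8$ as well. By
Lemma~\ref{weight} it follows that
\[
J'\leq\frac{J}{2t}
\]
for small $\delta$ and $t$. So $t^{-1/2}J$ is non--increasing. It tends to zero as $t\searrow0$,
because $|V|^2\leq t$ and the length is bounded. Hence $V=0$, then $w=0$, and so $W=0$ for small
times. Theorem~\ref{GMP} gives uniqueness at all later times.
\end{proof}

\section{Non--uniqueness of the Motion by Curvature}\label{illposed}

It suffices to prove Theorem~\ref{nonunique} for $n=3$. We write points as $(x,y)\in\R\times\R^2$ and
set $e=(1,0,0)$. The junction of an evolving Triod is denoted by $(X(t),Y(t))$.

\subsection{Translating Triods}

For $w\in\R^2$ let $\xi(w)=(\cos|w|,\frac{\sin|w|}{|w|}w)$. This is the exponential map of the unit
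sphere at $e$. It is $1$--Lipschitz and maps $B_\pi(0)$ diffeomorphically onto the complement
of $-e$. For $v>0$ and $D=(D_1,D_2,D_3)\in(\R^2)^3$ define
\[
\xi_i(x,y)=\xi(v(D_i-y))\,,\qquad\Psi(v,y,D)=\sum_i\cos(v|D_i-y|)\,.
\]
Then
\begin{equation}\label{calibration}
e^{vx}\xi_i=\nabla\big(v^{-1}e^{vx}\cos(v|D_i-y|)\big)\,,\qquad
\sum_i\xi_i=(\Psi,v^{-1}\nabla_y\Psi)\,.
\end{equation}
In $\{v|D_i-y|<\pi\}$ the integral curves of $\xi_i$ are Grim Reapers. They satisfy $\kk=vPe$ and
approach the line $y=D_i$ like $e^{-vx}$. The three integral curves issuing from a point form a
regular Triod exactly when $\Psi=0$ and $\nabla_y\Psi=0$ there. This Triod translates with
velocity $ve$.

Define $D^0_i\in B_\pi(0)$ by
\[
\xi(D^0_1)=(\sin\alpha,\cos\alpha,0)\,,\qquad
\xi(D^0_{2,3})=\tfrac12(-\sin\alpha,-\cos\alpha,\pm\sqrt3)\,.
\]
At $(1,0,D^0)$ we have $\Psi=0$, $\nabla_y\Psi=0$ and $\Psi_v<0$. For $\alpha=0$ the Hessian in $y$ is
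$-\frac3\pi\mathrm{Id}$. We fix a small $\alpha>0$ for which it is still negative definite. With
$n_i=D_i^0/|D_i^0|$ set
\[
D(b)=(D^0_1,\ D^0_2+bn_2,\ D^0_3-bn_3)\,.
\]
The $n_i$ are pairwise linearly independent, so the three points $D_i(b)$ are distinct for every
real $b$.

By the implicit function theorem there are smooth functions $v(b)$ and $y(b)$ for small $b$, with
$v(0)=1$ and $y(0)=0$, such that $\Psi(v(b),\cdot,D(b))$ has a non--degenerate local maximum with
value $0$ at $y(b)$. Let $\Sigma_b$ be the corresponding translating Triod with junction $(0,y(b))$,
and let $\tau^i_b(s)$ be its tangents. Its curves lie in three different half--planes, so it is
embedded.

\begin{lem}[Oscillations increase the speed]\label{speed}
We have $v(b)>1$ for small $b\neq0$.
\end{lem}

\begin{proof}
Since $|D_2^0|=|D_3^0|$ has cosine $-\frac12\sin\alpha$,
\[
\Psi(1,0,D(b))=\sin\alpha+\cos(|D_2^0|+b)+\cos(|D_2^0|-b)=\sin\alpha\,(1-\cos b)>0\,.
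\]
So the local maximum of $\Psi(v,\cdot,D(b))$ is positive at $v=1$. It decreases in $v$ and vanishes
at $v(b)$.
\end{proof}

\begin{lem}[Rigidity]\label{rigid}
There is $\nu_0>0$ with the following property. Let $|b|\leq\nu_0$. Let $\Gamma_t$, $t_*<t\leq0$, be a
smooth regular Triod with three unbounded curves that moves by curvature, with $|Y|\leq\nu_0$ and
$|\tau^i(t,s)-\tau_0^i(s)|\leq\nu_0$. Suppose that for some $C$ the curves are graphs of functions
$f^i$ over $\{x\geq X+C\}$, with
\[
|\partial_x^k(f^i-D_i(b))|\leq Ce^{-\frac34(x-X)}\,,\qquad k=0,1,2\,.
\]
Suppose also that either $t_*=-\infty$ and $|X'-1|\leq\nu_0$, or $t_*$ is finite and $\Gamma_t$
converges locally in $C^1$ to a translate of $\Sigma_b$ along $e$ as $t\searrow t_*$. Then
$\Gamma_t=\Sigma_b+X(t)e$ and $X'=v(b)$.
\end{lem}

\begin{proof}
Let $v=v(b)$, $D=D(b)$, $V=\kk-vPe$ and $\omega=e^{v(x-X)}$. Set
\[
\mathcal E=\sum_i\int\tfrac12|\tau^i-\xi_i|^2\omega\dd s-v^{-1}\Psi(v,Y,D)\,,\qquad
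\mathcal D=\sum_i\int|V|^2\omega\dd s\,.
\]
For small $\nu_0$ both terms of $\mathcal E$ are non--negative. Also $v<\frac32$, so $\mathcal E$ is
bounded. By~\eqref{calibration},
\[
e^{v(X-vt)}\mathcal E=\lim_{R\to\infty}
\Big(\int_{\Gamma_t\cap\{x-vt\leq R\}}e^{v(x-vt)}\dd s-\frac3ve^{vR}\Big)\,.
\]
The normal velocity of $\Gamma_t-vte$ is $V$. In the first variation of this weighted length the terms
at the junction cancel, and those at $x-vt=R$ are $O(e^{(v-3/2)R})$. Hence
\begin{equation}\label{transmon}
\frac{\mathrm{d}}{\mathrm{d}t}\big(e^{v(X-vt)}\mathcal E\big)=-e^{v(X-vt)}\mathcal D\,.
\end{equation}
If $t_*$ is finite, then $\mathcal E\to0$ as $t\searrow t_*$ by dominated convergence, so
$\mathcal E\equiv0$.

For $t_*=-\infty$ we show that $\mathcal E\leq C_0\mathcal D$ with $C_0$ independent of $\nu_0$. On
the $i$--th curve let $Z=y-D_i+v^{-1}\xi^{-1}(\tau)$. Then $|\tau-\xi_i|\leq v|Z|$. The derivative
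$Z_s$ is affine in $\kk$ and vanishes when $\kk=vPe$. As $\tau$ stays away from $-e$, this gives
$|Z_s|\leq C|V|$. Since $x_s\geq\frac12$ for $s$ beyond a fixed value,
$\Omega(s):=1+\int_0^s\omega$ is at most $C\omega(s)$. From
\[
|Z(0)|^2+\int|Z|^2\omega\dd s=-2\int\Omega\langle Z,Z_s\rangle\dd s
\]
we conclude that the left hand side is at most $C\mathcal D$. Finally, the non--degeneracy of the
maximum, \eqref{calibration} and the angle condition give
\[
-\Psi(v,Y,D)\leq C|\nabla_y\Psi(v,Y,D)|^2\leq C\Big|\sum_i(\xi_i-\tau^i)\big|_{s=0}\Big|^2
\leq C\mathcal D\,.
\]
So $\mathcal E\leq C_0\mathcal D$. By~\eqref{transmon},
$\mathcal E'\leq(v|X'-v|-C_0^{-1})\mathcal E\leq-\mathcal E/(2C_0)$ for small $\nu_0$. As $\mathcal E$
is bounded on $(-\infty,0]$, it vanishes.

In both cases $\tau^i=\xi_i$ and $Y=y(b)$. By~\eqref{junction} the junction has velocity $ve$.
\end{proof}

\subsection{The initial Triod}

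We fix constants in the following order. First, $\nu\in(0,\nu_0/2)$ is small in comparison with
absolute constants that appear below. Let
\[
M(b)=\frac1{2\pi}\int_0^{2\pi}\frac{\mathrm{d}\phi}{v(b\cos\phi)}\,.
\]
Then $M(0)=1$. By Lemma~\ref{speed} we can choose a small $b_0\in(0,\nu_0)$ and numbers
$M(b_0)<\zeta_1<\zeta_2<1$ such that $\zeta_1\geq1-\nu$ and
\begin{equation}\label{bsmall}
|y(b)|\leq\frac{\nu l}4\,,\quad|\tau_b^i(s)-\tau_0^i(s/l)|\leq\frac\nu4\qquad
\text{for }|b|\leq b_0,\ l\in[\zeta_1,1],\ s\geq0\,.
\end{equation}
Set
\[
\beta(\zeta)=b_0e^{-K^2(\zeta-\zeta_1)}\,,\qquad F(\zeta)=M(\beta(\zeta))-\zeta\quad
\text{for }\zeta\geq\zeta_1\,.
\]
Then $F(\zeta_1)<0$. We fix $K$ so large that $F(\zeta_2)>0$, and then
$\zeta_1<\zeta_1'<\zeta_2'<\zeta_2$ with
\begin{equation}\label{signs}
F<0\ \text{ on }[\zeta_1,\zeta_1']\,,\qquad F>0\ \text{ on }[\zeta_2',\zeta_2]\,.
\end{equation}
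Finally fix $m\geq2$. From now on $C$ may depend on all these constants, but not on the small
parameter $\eps$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in all other variables.

For $0<x\leq2$ and $t\geq0$ define
\[
A(x)=\eps x^m\,,\qquad a(x)=A'(x)\,,\qquad\phi(x)=\frac\pi2+\int_2^x\frac K{\sqrt A}\,,
\]
\[
b(t,x)=\beta\Big(\frac t{A(x)}\Big)\cos\phi(x)\,,\qquad\bar f^i(t,x)=a(x)\,D_i(b(t,x))\,,
\]
where $\beta$ is given by the same formula on all of $[0,\infty)$. The initial Triod $\sigma$
consists of the graphs of the three functions $\bar f^i(0,\cdot)$ over $[0,2]$. Its junction is the
origin. The values $\bar f^i(t,2)$ do not depend on $t$.

We have $a=mA/x$ and $\sqrt A\leq C\sqrt\eps\,x$, and the functions $\zeta^k\beta^{(k)}(\zeta)$ are
bounded. Hence $|\partial_x^k\bar f^i|\leq C_kaA^{-k/2}$ and
\begin{equation}\label{outer}
|\bar f^i_x|\leq C\sqrt\eps\,x^{m/2-1}\,,\qquad|\bar f^i_t|+|\bar f^i_{xx}|\leq\frac Cx\,,\qquad
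|\bar f^i_t-\bar f^i_{xx}|\leq\frac{C\sqrt\eps}x\,.
\end{equation}
The last estimate holds because $\beta'=-K^2\beta$ and $\phi'^2=K^2/A$, so that the leading terms
cancel.

\begin{lem}\label{datum}
The Triod $\sigma$ is embedded and of class $W^{2-2/p}_p$ for all $p\in(1,m+1)$. For $m=2$ it is
chord--arc. For $m>2$ its curves are tangent at the junction.
\end{lem}

\begin{proof}
For $i\neq k$ we have $|\bar f^i-\bar f^k|\geq ca(x)$. With~\eqref{outer} this gives everything except
the Sobolev regularity for $p>2$. For $f=\bar f^i(0,\cdot)$ and $x'<x$, \eqref{outer} yields
$|f'(x)-f'(x')|\leq Cx^{-1}\min\{x^{m/2},x-x'\}$. So
\[
\int_0^2\int_0^x\frac{|f'(x)-f'(x')|^p}{(x-x')^{p-1}}\dd x'\dd x\leq C\int_0^2x^{m-p}\dd x<\infty\,.
\qedhere
\]
\end{proof}

\subsection{The speed of the junction}

A junction that moves at speed $1/a(X)$ reaches $x$ at time $A(x)$. We therefore set
\[
\zeta(t)=\frac t{A(X(t))}\,,\qquad\ell(t)=a(A^{-1}(t))=m\,\eps^{1/m}t^{1-1/m}\,.
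\]
As long as $X\leq1$ and $\zeta\in[\zeta_1,\zeta_2]$ we have
\begin{equation}\label{scales}
\frac{\ell}{a(X)}\in[\zeta_1,1]\,,\qquad\frac1X\leq\frac{C\ell}t\,,\qquad
\frac\ell X+\frac{\ell^2}t+\frac t{X^2}\leq C\eps\,,\qquad\frac{\ell}{2t}\leq\ell'\leq\frac\ell t\,.
\end{equation}

We first construct solutions that start at a positive time. Given $x_0\in(0,\frac12)$ and
$\zeta_0\in[\zeta_1,\zeta_2]$, let $t_0=\zeta_0A(x_0)$ and $a_0=a(x_0)$. For a fixed $R$, the curves
of $x_0e+a_0\Sigma_{b(t_0,x_0)}$ are over $\{x\geq x_0+Ra_0\}$ the graphs of
$\bar f^i(t_0,x_0)+g^i(x)$, where $|\partial_x^kg^i|\leq C_ka_0^{1-k}e^{-(x-x_0)/a_0}$. Replace these
graphs by those of
\[
\bar f^i(t_0,x_0)+\chi_1(x)\big(\bar f^i(t_0,x)-\bar f^i(t_0,x_0)\big)+\chi_2(x)g^i(x)\,,
\qquad x\leq2\,.
\]
Here $\chi_1$ rises from $0$ to $1$ on $[x_0+Ra_0,x_0+2Ra_0]$, and $\chi_2$ falls from $1$ to $0$ on
$[1,\frac32]$. The result is a smooth regular Triod with the endpoints of $\sigma$ and with curvature
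at most $C/a_0$. Let it move by curvature from time $t_0$. Let $t_1\geq t_0$ be the first time at
which $X=1$ or $\zeta\in\{\zeta_1,\zeta_2\}$, and put $t_0'=t_0+\ell(t_0)^2$.

\begin{prop}\label{adiabatic}
For small $\eps$, independently of $x_0$ and $\zeta_0$, the solution exists up to time $t_1$ and has
the following properties on $(t_0,t_1]$.
\begin{itemize}
\item[$i)$] $|\partial_s^k\tau|\leq C_k\min\{\ell,\sqrt{t-t_0}\}^{-k}$.
\item[$ii)$] Each curve consists of an arc within distance $C\ell$ of $(X,0)$ and of a graph $f^i$ of
slope at most $3\nu$, with
\[
|f^i-\bar f^i|\leq C\ell\big(\sqrt\eps+e^{-\frac34(x-X)/\ell}\big)\,.
\]
\item[$iii)$] For $t\geq t_0'$ the Triod $(\gamma(t)-Xe)/a(X)$ is $o(1)$--close to $\Sigma_{b(t,X)}$
in $C^2$ on compact sets, and
\[
a(X)X'=v(b(t,X))+o(1)\,.
\]
\end{itemize}
\end{prop}

\begin{proof}
We use a continuity argument for the condition
\begin{equation}\label{H}
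|Y(t)|\leq\nu\ell(t)\,,\qquad|\tau^i(t,s)-\tau^i_0(s/\ell(t))|\leq\nu
\quad\text{along the whole of each curve.}
\end{equation}
By~\eqref{bsmall} and~\eqref{outer} it holds at $t_0$ with $\nu/4+o(1)$ in place of $\nu$. By
Theorem~\ref{quant} and Corollary~\ref{layer}, applied at scale $a_0$, it holds with $\nu/2$ on
$[t_0,t_0+c\ell(t_0)^2]$, where $c\in(0,1)$ does not depend on $\eps$. Suppose that the solution
exists and satisfies~\eqref{H}, $X\leq1$ and $\zeta\in[\zeta_1,\zeta_2]$ on an interval
$[t_0,\bar t\,]$.

\emph{Step 1: curvature and velocity.} By~\eqref{scales}, $\ell$ is almost constant on time intervals
of length $\ell^2$. The curves have length at least $1$. If $4\nu\leq\eps_0$, Lemma~\ref{reg} gives
$i)$ with absolute constants. In particular $|X-x_0|\leq C\ell$ for $t\leq t_0'$. For $t\geq t_0'$ we
interpolate $i)$ with~\eqref{H}. At the junction $\ell\kk^i$ differs from the curvature of $\Sigma_0$
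by at most an absolute multiple of $\sqrt\nu$. By~\eqref{junction} and the smallness of $\nu$,
\begin{equation}\label{forward}
|\ell X'-1|\leq\min\{\nu_0/4,1/10\}\qquad\text{for }t\geq t_0'\,.
\end{equation}

\emph{Step 2: a barrier ahead of the junction.} Define $\tilde X$ by $\tilde X(t_0)=x_0$,
$\tilde X'=1/\ell$ before $t_0'$ and $\tilde X'=X'$ afterwards. Then $|\tilde X-X|\leq C\ell$ and
$\ell\tilde X'\geq\frac9{10}$. By~\eqref{H} there is a constant $R'$ such that over
$[\tilde X+R'\ell,2]\subset[X,2]$ each curve is a graph of slope at most $3\nu$, and the rest of it
lies within distance $C\ell$ of $(X,0)$. The graph solves $f_t=qf_{xx}$ with
$q=(1+|f_x|^2)^{-1}\in[\frac12,1]$. By~\eqref{outer} the difference $h=f^i-\bar f^i$ satisfies
\[
|h_t-qh_{xx}|=|(q-1)\bar f^i_{xx}+\bar f^i_{xx}-\bar f^i_t|\leq\frac CX(|h_x|+\sqrt\eps)\,.
\]
Where $H=|h|$ is positive it follows that
\[
H_t-qH_{xx}\leq\frac CX(|h_x|+\sqrt\eps)-\frac{|h_x|^2-H_x^2}{2H}
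\leq\frac CX(|H_x|+\sqrt\eps)+\frac C{X^2}H\,.
\]
Let $S_1=C_1\sqrt\eps\,\ell$ and $S_2=C_2\ell e^{-\frac34(x-\tilde X)/\ell}$. Since $\ell$ is
increasing,
\[
\partial_tS_1\geq\frac{S_1}{2t}\,,\qquad
(\partial_t-q\partial_x^2)S_2\geq\Big(\frac34\cdot\frac9{10}-\frac9{16}\Big)\frac{S_2}{\ell^2}
\geq\frac{S_2}{10\,\ell^2}\,.
\]
By~\eqref{scales}, $S_1+S_2$ is a strict supersolution of the inequality for $H$ if $C_1$ is large and
$\eps$ is small. For large $C_1$ and $C_2$ it dominates $H$ at $t=t_0$ and at $x=\tilde X+R'\ell$.
At $x=2$ we have $H=0$. The maximum principle gives $ii)$.

\emph{Step 3: improvement of~\eqref{H}.} Take any sequence of such solutions with $\eps\to0$ and
$\bar t\geq t_0+c\ell(t_0)^2$. Translate $\bar t$ and $X(\bar t)$ to zero and rescale parabolically by
$1/a(X(\bar t))$. Along a subsequence $b(\bar t,X(\bar t))\to b$, and the starting times tend to some
$t_*\in[-\infty,0)$. By~\eqref{outer} and~\eqref{scales} the rescaled $\bar f^i$ tend locally
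uniformly to the constants $D_i(b)$. By $i)$ the solutions converge smoothly to a flow $\Gamma_t$,
$t_*<t\leq0$, and by $ii)$ its ends satisfy $|f^i-D_i(b)|\leq Ce^{-\frac34(x-X)}$.

If $t_*$ is finite, Corollary~\ref{layer} shows that $\Gamma_t$ tends in $C^1$ to a translate of
$\Sigma_b$ as $t\searrow t_*$. If $t_*=-\infty$, then $|X'-1|\leq\nu_0$ by~\eqref{forward}. In both
cases $q$ is uniformly continuous on the ends. The local $L_p$ and Schauder estimates~\cite{LSU} for
$f_t=qf_{xx}$, up to the initial time if $t_*$ is finite, give the same decay for $f^i_x$ and
$f^i_{xx}$. The other hypotheses of Lemma~\ref{rigid} follow from~\eqref{H} and~\eqref{bsmall}. Hence
$\Gamma_t=\Sigma_b+v(b)te$. This proves $iii)$ at time $\bar t$.

By~\eqref{bsmall} it also shows, for any fixed $N$ and small $\eps$, that~\eqref{H} holds at time
$\bar t$ with $\nu/2$ where $s\leq N\ell$. Where $s\geq N\ell$ we have
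$|h|\leq C\ell(\sqrt\eps+e^{-N/2})$ and $|h_{xx}|\leq C/\ell$. By interpolation and~\eqref{outer},
$|f^i_x|\leq\nu/4$ there if $N$ is large and $\eps$ is small. For large $N$ also
$|\tau_0^i(s/\ell)-e|\leq\nu/4$ there. So~\eqref{H} holds with $\nu/2$ everywhere.

As long as~\eqref{H} holds, $i)$ and Theorem~\ref{GMP} allow us to continue the solution. It therefore
exists and satisfies~\eqref{H} up to $t_1$, which is finite because $t=\zeta A(X)\leq\eps$.
\end{proof}

\subsection{Construction of the solutions}

\begin{lem}[Shooting]\label{shooting}
Let $\eps$ be small. For all $x_0\in(0,\frac12)$ and $\zeta^*\in(\zeta_1',\zeta_2')$ there is
$\zeta_0$ such that $X(t_1)=1$ and $\zeta(t_1)=\zeta^*$.
\end{lem}

\begin{proof}
Before $t_0'$ the function $\zeta$ changes by $O(\eps)$. Afterwards $X$ increases, and we can use
$\varsigma=\log A(X)$ as the independent variable. Proposition~\ref{adiabatic}~$iii)$ gives
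\[
\frac{\mathrm{d}\zeta}{\mathrm{d}\varsigma}=\frac1{v(\beta(\zeta)\cos\phi)}-\zeta+o(1)\,,\qquad
\frac{\mathrm{d}\phi}{\mathrm{d}\varsigma}=\frac1\eta\,,\qquad
\eta:=\frac{a(X)}{K\sqrt{A(X)}}\,,
\]
where $\phi=\phi(X)$ and $|\mathrm{d}\eta/\mathrm{d}\varsigma|\leq\eta\leq C\sqrt\eps$. Let
$Q(\zeta,\phi)$ be smooth and periodic in $\phi$, with
$Q_\phi=1/v(\beta(\zeta)\cos\phi)-M(\beta(\zeta))$. Then $\tilde\zeta=\zeta-\eta Q$ satisfies
\[
\tilde\zeta=\zeta+o(1)\,,\qquad\frac{\mathrm{d}\tilde\zeta}{\mathrm{d}\varsigma}=F(\zeta)+o(1)\,.
\]
By~\eqref{signs} we get the following \emph{trapping property} for small $\eps$. Once
$\zeta\leq\frac12(\zeta_1+\zeta_1')$, it stays below $\zeta_1'$ up to time $t_1$. Once
$\zeta\geq\frac12(\zeta_2'+\zeta_2)$, it stays above $\zeta_2'$.

Let $\mathcal Z(\zeta_0)$ be the point of $[\zeta_1',\zeta_2']$ nearest to $\zeta(t_1)$. We claim that
$\mathcal Z$ is continuous. Let $\zeta_0^k\to\zeta_0$, and pass to a subsequence whose stopping times
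tend to some $t^\infty$. The starting Triods converge smoothly. By Proposition~\ref{adiabatic}~$i)$
and Theorem~\ref{quant}, the solutions converge up to time $t^\infty$ to the one that belongs to
$\zeta_0$, and the junctions converge uniformly. The limit meets a stopping condition at $t^\infty$, so
its stopping time satisfies $t_1\leq t^\infty$.

If $t_1=t^\infty$, then $\mathcal Z(\zeta_0^k)\to\mathcal Z(\zeta_0)$. If $t_1<t^\infty$, then
$X(t_1)<1$ by~\eqref{forward}, so $\zeta(t_1)\in\{\zeta_1,\zeta_2\}$. The trapping property then gives
$\mathcal Z(\zeta_0^k)=\mathcal Z(\zeta_0)$ for large $k$. This proves the claim.

Since $\mathcal Z(\zeta_1)=\zeta_1'$ and $\mathcal Z(\zeta_2)=\zeta_2'$, there is $\zeta_0$ with
$\zeta(t_1)=\zeta^*$. This solution can only have stopped because $X(t_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
Take $m=2$ in case $i)$ and $m>p-1$ in case $ii)$, and fix a small $\eps$. By Lemma~\ref{datum}
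and~\eqref{outer}, $\sigma$ has the required properties.

Fix $\zeta^*\in(\zeta_1',\zeta_2')$ and let $x_0\to0$ in Lemma~\ref{shooting}. Then $t_0\to0$, while
$t_1=\eps\zeta^*$. By Proposition~\ref{adiabatic} a subsequence converges smoothly to a solution
$\gamma_{\zeta^*}$ in $(0,\eps\zeta^*]$. It satisfies the estimates of that proposition, as well
as~\eqref{forward} and $\zeta\in[\zeta_1,\zeta_2]$, and $X(\eps\zeta^*)=1$.

As $t\searrow0$ both $X$ and $\ell$ tend to zero. Moreover
$|\bar f^i(t,x)-\bar f^i(0,x)|\leq Ct/x\leq C\ell$ for $x\geq X$. By
Proposition~\ref{adiabatic}~$ii)$ it follows that $\dF(\gamma_{\zeta^*}(t),\sigma)\to0$.

The solution is embedded. Where $x\geq X+N\ell$, with $N$ large and independent of $\eps$, this
follows from $ii)$ and $|\bar f^i-\bar f^k|\geq ca$. On the remaining part it follows from $iii)$.

Finally let $\zeta^*<\zeta^{**}$. At time $\eps\zeta^*$ the junction of $\gamma_{\zeta^*}$ has $X=1$,
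and that of $\gamma_{\zeta^{**}}$ has $X<1$. By Theorem~\ref{GMP} the two solutions also differ at
every earlier positive time. The theorem follows with $T=\eps\zeta_1$.
\end{proof}

\begin{rem}
For $m=2$ the Triod $\sigma$ is $(C\eps,c\eps,1)$--admissible. So the constant $\delta$ in
Theorem~\ref{quant} must depend on $\theta$. For $n\geq3$ it cannot exceed a fixed multiple
of $\theta$.
\end{rem}

\end{document}
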